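# Polar Coordinates and Fast Convergence of Langevin Diffusion for Matrix Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moitra and Risteski showed that Langevin diffusion samples efficiently from one mode of the low-temperature Gibbs distributions arising in noisy matrix factorization, sensing and completion. We give a short proof. In polar coordinates adapted to the ground truth, the distribution on a component of a sublevel set of the loss is exactly a product of Haar measure on $SO(k)$ and a strongly log-concave measure. Its Poincaré inequality follows at once, with a constant of optimal order. We need weaker assumptions on the temperature and the starting point, and we also bound the mass far from the minimizers, which the original argument leaves open. The original statement needs three corrections, and we show that it is false without any one of them.

## 1 Introduction

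Suppose we observe noisy linear measurements $b$ of a positive semidefinite matrix of rank $k$, and wish to sample a factor $X\in\mathbb R^{d\times k}$ from

$$\pi(X)\propto e^{-\beta f(X)},\qquad f(X)=\|\mathcal A(XX^T)-b\|^2 .$$

The standard method is Langevin diffusion, or its discretization with step size $h$:

$$dX_t=-\beta\nabla f(X_t)\,dt+\sqrt2\,dB_t,\qquad \hat X_{t+h}=\hat X_t-h\beta\nabla f(\hat X_t)+\sqrt2\,(B_{t+h}-B_t).$$

Since $f(XU)=f(X)$ for every orthogonal $U$, the minimizers form a curved set and $\pi$ is not log-concave. Moitra and Risteski [MR] nevertheless prove fast convergence near one component of this set. They decompose a tube around it by the co-area formula, estimate the curvature of the pieces, and control the transverse distribution by a perturbation argument. A comparison with a Cox–Ingersoll–Ross process keeps the diffusion in the tube. This suggests the following question.

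**Question.** *Can the symmetry be factored out so that only a convex problem remains?*

It can. For a radial density in the plane, the angle is uniform and independent of the radius. The Jacobian is the radius itself, which is log-concave, so it can only help convexity. The same facts hold for the polar decomposition of a matrix, and our proof rests on them.

## 2 Overview of Results

Let $d\ge2$, let $X^*\in\mathbb R^{d\times k}$ have rank $k$, and put $M^*=X^*X^{*T}$ and $N=dk$. We observe $b=\mathcal A(M^*)+n\in\mathbb R^L$, where the entries of $n$ are independent centered Gaussians of variance $1/\beta$. We choose units in which the largest singular value of $X^*$ is $\sigma_{\max}=1$, and write $\sigma=\sigma_{\min}=1/\kappa$ for the smallest. Unmarked norms are Euclidean or Frobenius, and $C,c$ are positive absolute constants that may change from line to line.

The three operators are those of [MR].

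1. **Factorization:** $\mathcal A$ is the identity.
2. **Sensing:** $\frac{19}{20}\|H\|^2\le\|\mathcal A(H)\|^2\le\frac{21}{20}\|H\|^2$ whenever $H$ has rank at most $2k$.
3. **Completion:** $\mathcal A=P_\Omega$ keeps each entry independently with probability $p\ge C\mu^4\kappa^8k^4\log d/d$. Here $\mu\geq1$ is the incoherence: the rows of an orthonormal basis of the column space of $X^*$ have squared norm at most $\mu k/d$. This requirement on $p$ is weaker than the one in [MR].

In the first two cases we set $p=1$. We will see that the minimizers of $f$ form one orbit $\hat Z\cdot O(k)$, with two components $\mathbf E_1,\mathbf E_2$. Let $\pi^i$ be $\pi$ conditioned on being closer to $\mathbf E_i$ than to the other component.

**Theorem 1 (Informal).** *If $\beta$ exceeds a fixed polynomial in $d,\kappa,1/p$, then Langevin dynamics started near $\mathbf E_i$ approaches $\pi^i$ in total variation after polynomially many steps. A suitable starting point can be computed in polynomial time.*

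The formal statement is Theorem 3.

## 3 Prior work

**The original proof.** We know of no proof of this theorem besides that of [MR]. From it we keep the normal slice to the orbit, the spectral gap of $SO(k)$, the comparison with a reflected diffusion, and the use of Girsanov's theorem, which is standard for this purpose [Da]. That paper also states a conditional decomposition theorem for general manifolds, as a tool. We neither use nor reprove it.

**Manifolds of minimizers and symmetry.** Gong, He and Shen [GHS] treat connected manifolds of minimizers by comparing with the uniform measure on a thin tube and tensorizing. Like them, we use the Lyapunov function $e^{\beta f/2}$ from [MS]. Capel et al. [CCI+] lift Poincaré inequalities from a quotient of a compact manifold, assuming the quotient is a symmetric space. Mixing modulo symmetry is studied in [BCR] for spin systems and in [GGY] for spiked matrix models. The polar Jacobian is classical, and quotient geometry and orbit volumes appear in the Langevin equations of [YZL+, MSV]. What we add is the use of its log-concavity, which makes a perturbation argument unnecessary.

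**Low-rank recovery.** Convexity after Procrustes alignment is a familiar principle in optimization [TBS+]. Controlling sampled sums through the spectral norm of the sampling pattern follows [BJ, CL]. The initialization methods in Appendix A are those of [JMD] and [CW].

## 4 Formal results and technical overview

### 4.1 The general recipe

Let $\rho(X)=\min_{U\in O(k)}\|X-X^*U\|$. Fix parameters $0<a\le\sigma$ and $0<\delta\le a^3/400$. We use three properties of $\mathcal A$.

**Condition 1 (Bounded measurements).** $\|\mathcal A(H)\|\le2\|H\|$ whenever $H$ has rank at most $2k$.

**Condition 2 (Identifiability).** If $\|\mathcal A(XX^T-M^*)\|\le2\delta$, then $\|\mathcal A(XX^T-M^*)\|\ge a\rho(X)$.

**Condition 3 (Finite volume).** The set $\{X:\|\mathcal A(XX^T)\|\le1\}$ has volume at most $8^N$.

Write $\nu_t$ and $\hat\nu_t$ for the laws of $X_t$ and $\hat X_t$, both started from $\nu_0$.

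**Theorem 2 (General operators).** *Assume Conditions 1–3, and let $n$ be any vector with $\|n\|\le\delta/4$. Let $0<\epsilon\le1/2$, and suppose*

$$\beta\delta^2\ge Ca^{-2}N\log\frac{d}{\delta\epsilon}. \tag{1}$$

*Then $e^{-\beta f}$ is integrable and the minimizers of $f$ form one orbit. Put $C_{pc}=50/k$ and $T=e^{\beta\delta^2/8}$. If $\nu_0$ is absolutely continuous and supported within distance $\delta/20$ of $\mathbf E_i$, the following hold for all $t\le T$.*

1. ***Continuous process:***
$$d_{TV}(\nu_t,\pi^i)\le\epsilon+\sqrt{\chi^2(\nu_0,\pi^i)}\,e^{-t/(2C_{pc})}.$$
2. ***Discretized process:*** *if $t$ is a positive multiple of $h$, then*
$$d_{TV}(\hat\nu_t,\pi^i)\le C\sqrt{\beta^2Nth}+\epsilon+\sqrt{\chi^2(\nu_0,\pi^i)}\,e^{-t/(2C_{pc})}.$$

The proof takes place on the sublevel set $\{f\le\delta^2\}$. We show that $f$ is strongly convex on a linear slice of this set and deduce the product structure. We then check that neither the diffusion nor $\pi$ puts much mass outside the set.

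### 4.2 The recipe for matrix objectives

**Theorem 3 (Main).** *Let $\mathcal A$ be any of the three operators of Section 2, let $0<\epsilon\le1/2$, and suppose*

$$\beta\ge C\kappa^{10}p^{-5}d^3\log(d/\epsilon). \tag{2}$$

*With probability at least $1-d^{-5}-e^{-d^2/2}$ over $\Omega$ and $n$, all conclusions of Theorem 2 hold with*

$$a=\frac{\sigma\sqrt p}{2},\qquad \delta=\frac{a^3}{400\sqrt d}.$$

*Moreover, for any $\eta\in(0,1)$, a point within distance $\eta$ of $\mathbf E_1\cup\mathbf E_2$ can be computed in time polynomial in $d,L,\kappa,1/p$ and $\log(1/\eta)$.*

**Comparison with the original statement.** Let $\ell=d\log d\log(1/\epsilon)$. For sensing, replace $\log d$ by $\log L$, noting that restricted isometry forces $L\ge d$. In our units, the theorem "Main, matrix objectives" of [MR] has the following hypotheses.

| Problem | $\beta\gtrsim$ | Initial distance to $\mathbf E_i$ |
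|---|---|---|
| Factorization | $k^8\kappa^{14}\ell^3$ | $40k\kappa^2\sqrt{\ell/\beta}$ |
| Sensing | $k^8\kappa^{14}\ell^3$ | $40\kappa^2\sqrt{k\ell/\beta}$ |
| Completion | $k^9\kappa^{20}p^{-6}\ell^3$ | $40\kappa^4p^{-1}\sqrt{k^3\ell/\beta}$ |

With a large enough implicit constant, each threshold implies (2) and makes the initial distance at most $cp^2/(\kappa^5d)\le\delta/20$. The constant stated there is $C_{pc}=O(\kappa^2/k)$, and ours is $O(1/k)$. Thus Theorem 3 contains that theorem, with the usual conventions that $\epsilon\le1/2$ and that the claim holds with high probability over the data, subject to three corrections.

- **Time horizon.** The original claims every $t>0$, but the diffusion eventually visits both components. Our horizon is exponential in $\beta$.
- **Units.** The original fixes no normalization, and its constant $1/(k\sigma_{\min}^2)$ scales incorrectly. For general $\sigma_{\max}$, apply Theorem 3 to $X/\sigma_{\max}$, with inverse temperature $\beta\sigma_{\max}^4$ and time $t/\sigma_{\max}^2$. This gives $C_{pc}=50\sigma_{\max}^2/k$.
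- **Step size.** The original theorem has $\beta$ under the square root in part 2, although its discretization lemma has $\beta^2$. No power below $2$ is valid for all $t$ and $h$. A better dependence may hold for large $t$, and we do not prove one. The two forms coincide when $\beta$ is polynomial in $d$.

Appendix B gives a counterexample for each point.

## 5 Standard tools

A measure has Poincaré constant at most $C_P$ if $\operatorname{Var}g\le C_P\,\mathbb E\|\nabla g\|^2$ for all smooth $g$.

**Fact 1 (Poincaré inequalities).**

(a) A density proportional to $e^{-V}$ on a convex body, with $\nabla^2V\succeq\alpha I$, has constant at most $1/\alpha$ [BL].

(b) Haar measure on $SO(k)$ with the Frobenius metric has constant at most $12/k$. For $k\ge3$ this is the Bakry–Émery bound $4/(k-2)$ [Me, Chapter 5]. The group $SO(2)$ is a circle of radius $\sqrt2$, and $SO(1)$ is a point.

(c) For independent $Z,U$, we have $\operatorname{Var}g(Z,U)\le\mathbb E\operatorname{Var}_Zg+\mathbb E\operatorname{Var}_Ug$.

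**Fact 2 (Reflection; [LS], [BGL, Theorem 4.2.5]).** Let $D$ be a compact domain with smooth boundary, and let $\tilde\pi\propto e^{-\beta f}\mathbf 1_D$ have Poincaré constant $C_P$. The Langevin diffusion normally reflected in $D$ agrees with the unreflected one until it hits $\partial D$. Its laws satisfy $\chi^2(\tilde\nu_t,\tilde\pi)\le e^{-2t/C_P}\chi^2(\tilde\nu_0,\tilde\pi)$.

**Fact 3 (Girsanov and Pinsker).** Let $X,\hat X$ have the same initial law in $D$, noise $\sqrt2\,dB$, and non-anticipating drifts $u,\hat u$ that are bounded until the path hits $\partial D$. If $\zeta$ is the hitting time for $X$, then

$$d_{TV}(\operatorname{law}X_t,\operatorname{law}\hat X_t)\le\Pr[\zeta\le t]+\Big(\tfrac18\,\mathbb E\int_0^{t\wedge\zeta}\|u_s(X)-\hat u_s(X)\|^2ds\Big)^{1/2}.$$

Indeed, the last term bounds the distance between the laws of the stopped paths, and each event $\{X_t\in A,\ \zeta>t\}$ depends only on the stopped path.

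**Fact 4 ([TBS+, Lemma 5.4]).** For every $X$, $\ \|XX^T-M^*\|^2\ge2(\sqrt2-1)\sigma^2\rho(X)^2\ge0.8\,\sigma^2\rho(X)^2$.

**Fact 5 (Matrix Bernstein; [Tr]).** Let $Y_j$ be independent centered matrices with at most $d$ rows and columns and $\|Y_j\|_{op}\le R$. Suppose $\sum\mathbb EY_jY_j^T$ and $\sum\mathbb EY_j^TY_j$ have operator norm at most $v$. Then $\|\sum Y_j\|_{op}\le C(\sqrt{v\log d}+R\log d)$ with probability at least $1-d^{-10}$.

## 6 The general recipe: proof of Theorem 2

Write $\operatorname{res}(X)=\mathcal A(XX^T)-b$, so that $f=\|\operatorname{res}\|^2$. Differentiating gives

$$\langle\nabla f(X),V\rangle=2\langle\operatorname{res}(X),\mathcal A(XV^T+VX^T)\rangle, \tag{3}$$

$$\nabla^2f(X)[V,V]=2\|\mathcal A(XV^T+VX^T)\|^2+4\langle\operatorname{res}(X),\mathcal A(VV^T)\rangle. \tag{4}$$

By (3), $\langle\nabla f(X),X\rangle\ge-\|b\|^2$, so the diffusion does not explode. By Condition 1,

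$$\|\operatorname{res}(X)-\operatorname{res}(Y)\|\le8\|X-Y\|\qquad\text{if }\|X\|_{op},\|Y\|_{op}\le2. \tag{5}$$

### 6.1 Convexity on a slice

Put $r=a^2/100$, and define a linear space and a ball in it:

$$S=\{Z:X^{*T}Z\text{ is symmetric}\},\qquad\mathcal B=\{Z\in S:\|Z-X^*\|\le r\}.$$

Given $X$, take a polar decomposition $X^{*T}X=PU$ with $P\succeq0$ and $U\in O(k)$, and set $Z=XU^T$. Then $X=ZU$ and $X^{*T}Z=P$, so $Z\in S$. Over orthogonal $U'$, the quantity $\langle X,X^*U'\rangle=\operatorname{tr}(PUU'^T)$ is maximized at $U'=U$. Hence $\rho(X)=\|Z-X^*\|$.

Conversely, every $Z\in\mathcal B$ has $X^{*T}Z\succeq(\sigma^2-r)I\succ0$. The polar decomposition of an invertible matrix is unique and smooth. Therefore $(Z,U)\mapsto ZU$ is a diffeomorphism from $\mathcal B\times O(k)$ onto $\{\rho\le r\}$.

**Lemma 1 (Convexity).** *The restriction of $f$ to $\mathcal B$ is $a^2$-strongly convex.*

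*Proof.* Let $V\in S$ have norm one. For small $s>0$ we have $\rho(X^*+sV)=s$. Applying Condition 2 and letting $s\to0$ gives $\|\mathcal A(X^*V^T+VX^{*T})\|\ge a$. For $Z\in\mathcal B$, (5) gives $\|\operatorname{res}(Z)\|\le\|n\|+8r\le9r$. By (4) and Condition 1,

$$\nabla^2f(Z)[V,V]\ge2(a-4r)^2-72r\ge a^2.\qquad∎$$

If $f(X)\le\delta^2$, then $\|\mathcal A(XX^T-M^*)\|\le2\delta$, so $\rho(X)\le2\delta/a\le r/2$ by Condition 2. Thus the convex set $K=\{Z\in\mathcal B:f(Z)\le\delta^2\}$ lies within $r/2$ of $X^*$. The set $\{f\le\delta^2\}$ is the disjoint union of the compact sets

$$D_1=\{ZU:Z\in K,\ \det U=1\},\qquad D_2=\{ZU:Z\in K,\ \det U=-1\}.$$

Since $f(X^*)\le\delta^2/16$, the global minimizers form the orbit of the unique minimizer $\hat Z$ in $K$. We label its components so that $\mathbf E_i\subset D_i$. Strong convexity and invariance give

$$\|\nabla f\|^2\ge2a^2(f-\min f)\qquad\text{on }D_1\cup D_2. \tag{6}$$

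In particular $\delta^2$ is a regular value of $f$, so each $D_i$ has smooth boundary.

By (3) and (5), $\nabla f$ is $\Lambda$-Lipschitz on $D_i$, with $\Lambda=2\cdot8\cdot8+2\cdot4=136$. Hence the Laplacian satisfies $\Delta f\le\Lambda N$ there. Also by (5),

$$f\le(\delta/4+8\delta/20)^2\le\delta^2/2\qquad\text{within distance }\delta/20\text{ of }\mathbf E_i\text{ or of }X^*. \tag{7}$$

Balls are connected, so $\nu_0$ is supported in $D_i$. By symmetry we take $i=1$ from now on. Write $D=D_1$, and let $\tilde\pi\propto e^{-\beta f}\mathbf 1_D$.

### 6.2 The Poincaré constant

**Lemma 2 (Product structure).** *If $X=ZU$ has law $\tilde\pi$, then $Z$ and $U$ are independent, $U$ is Haar distributed on $SO(k)$, and $Z$ is $\beta a^2$-strongly log-concave on $K$. Consequently $\tilde\pi$ has Poincaré constant at most $C_{pc}=50/k$.*

*Proof.* We compute the Jacobian of $(Z,U)\mapsto ZU$. Rotations preserve Lebesgue and Haar measure, so the Jacobian does not depend on $U$, and we evaluate it at $U=I$.

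Let the columns of $Q$ be a basis of the orthogonal complement of the column space of $X^*$. The linear isomorphism $X\mapsto(X^{*T}X,Q^TX)$ sends $ZU$ to $(PU,YU)$, where $(P,Y)=(X^{*T}Z,Q^TZ)$ are linear coordinates on $S$. The differential at $U=I$ is

$$(\dot P,\dot Y,R)\mapsto(\dot P+PR,\ \dot Y+YR),\qquad\dot P\text{ symmetric},\ R\text{ skew}.$$

Splitting the first component into its symmetric and skew parts makes this map block triangular. Up to a constant, the Jacobian is therefore $\det\mathcal J_P$, where

$$\mathcal J_P(R)=\tfrac12(PR+RP)$$

acts on skew matrices. This operator is self-adjoint, and it is positive definite because $\langle R,\mathcal J_PR\rangle=\operatorname{tr}(R^TPR)$. It depends linearly on $Z$, so $\log\det\mathcal J_P$ is concave in $Z$.

The joint density of $(Z,U)$ on $K\times SO(k)$ is proportional to $\exp(-\beta f(Z)+\log\det\mathcal J_P)$. With Lemma 1, this proves the first assertion.

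For a smooth $g$, the gradient of $g(ZU)$ in $Z$ has norm at most $\|\nabla g\|$. Its gradient in $U$ has norm at most $\|Z\|_{op}\|\nabla g\|\le2\|\nabla g\|$. Since $\beta a^2\ge k$ by (1), Fact 1 yields

$$\operatorname{Var}_{\tilde\pi}g\le\Big(\frac1{\beta a^2}+\frac{48}k\Big)\mathbb E_{\tilde\pi}\|\nabla g\|^2\le\frac{50}{k}\,\mathbb E_{\tilde\pi}\|\nabla g\|^2.\qquad∎$$

### 6.3 Staying near the minimizers

Let $\zeta$ be the first time at which $f(X_t)=\delta^2$.

**Lemma 3 (The diffusion stays in $D$).** $\Pr[\zeta\le T]\le\epsilon/3$.

*Proof.* Let $\Phi=e^{\beta f/2}$, and let $\mathcal L=\Delta-\beta\langle\nabla f,\nabla\rangle$ be the generator. On $D$, (6) gives

$$\mathcal L\Phi=\tfrac\beta2\Phi\big(\Delta f-\tfrac\beta2\|\nabla f\|^2\big)\le\tfrac\beta2\Phi\big(\Lambda N-\beta a^2(f-\min f)\big).$$

Where $f\ge\delta^2/2$, this is negative by (1). Elsewhere it is at most $\beta\Lambda Ne^{\beta\delta^2/4}$. By Itô's formula and (7),

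$$e^{\beta\delta^2/2}\Pr[\zeta\le T]\le\mathbb E\,\Phi(X_{T\wedge\zeta})\le(1+\beta\Lambda NT)\,e^{\beta\delta^2/4}.$$

Hence $\Pr[\zeta\le T]\le2\beta\Lambda Ne^{-\beta\delta^2/8}$, which is at most $\epsilon/3$ by (1). ∎

**Lemma 4 (The target concentrates on $D$).** *The function $e^{-\beta f}$ is integrable, $\tilde\pi=\pi^1(\,\cdot\mid D)$, and $\pi^1(D)\ge1-\epsilon/3$.*

*Proof.* The function $q(X)=\|\mathcal A(XX^T)\|^2$ is homogeneous of degree four, so Condition 3 gives $\operatorname{vol}\{q\le s\}\le8^Ns^{N/4}$. Since $f\ge q/2-\|b\|^2$ and $\|b\|\le3\sqrt k$,

$$\int e^{-f}\le e^{9k}\,8^N\int_0^\infty(2s)^{N/4}e^{-s}ds\le(CN)^N.$$

As $\beta\ge1$, the integral of $e^{-\beta f}$ over $\{f>\delta^2\}$ is at most $e^{-(\beta-1)\delta^2}(CN)^N$. By (7), its integral over the cube of side $\delta/(10\sqrt N)$ centered at $X^*$ is at least $e^{-\beta\delta^2/2}$ times the volume of that cube. Using (1), we get

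$$\pi(f>\delta^2)\le e^{-\beta\delta^2/2}(CN^2/\delta)^N\le\epsilon/3.$$

A point $ZU\in D$ is within $r$ of $\hat ZU\in\mathbf E_1$. If $\det U'=-1$, then $U^TU'$ has eigenvalue $-1$, so

$$\|ZU-\hat ZU'\|\ge\sigma\|U-U'\|-r\ge2\sigma-r>r.$$

Thus $D$ lies in the region that defines $\pi^1$. By symmetry, that region has $\pi$-mass at most $1/2$, while $\pi(D)=\frac12\pi(f\le\delta^2)$. ∎

### 6.4 Convergence and discretization

*Proof of Theorem 2, part 1.* Write $\chi^2=\chi^2(\nu_0,\pi^1)$. On $D$ the density of $\tilde\pi$ is at least that of $\pi^1$, so $\chi^2(\nu_0,\tilde\pi)\le\chi^2$. Let $\tilde\nu_t$ be the law of the reflected diffusion started from $\nu_0$. Total variation is at most half the square root of the $\chi^2$-divergence, so Fact 2 and Lemmas 2–4 give

$$d_{TV}(\nu_t,\pi^1)\le\Pr[\zeta\le t]+d_{TV}(\tilde\nu_t,\tilde\pi)+d_{TV}(\tilde\pi,\pi^1)\le\tfrac23\epsilon+\tfrac12\sqrt{\chi^2}\,e^{-t/C_{pc}}. \tag{8}$$

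This proves part 1. ∎

*Proof of part 2.* We may assume that the claimed bound is below $1$. Then $\beta h\le1$, and either $t\ge C_{pc}$ or $\chi^2\le3$. We first show that

$$\beta\,\mathbb E\int_0^{t\wedge\zeta}\|\nabla f(X_s)\|^2ds\le CNt. \tag{9}$$

Itô's formula for $f$ bounds the left side by $\delta^2+\Lambda Nt$, which suffices if $t\ge C_{pc}$.

Suppose instead that $\chi^2\le3$. For $j=0,1$, the field $\|\nabla f\|^{2j}e^{-\beta f}\nabla f$ points outward on $\partial D$. The divergence theorem therefore gives $\beta\,\mathbb E_{\tilde\pi}\|\nabla f\|^{2j+2}\le\Lambda(N+2)\,\mathbb E_{\tilde\pi}\|\nabla f\|^{2j}$. By Fact 2 and Cauchy–Schwarz,

$$\mathbb E_{\tilde\nu_s}\|\nabla f\|^2\le2\big(\mathbb E_{\tilde\pi}\|\nabla f\|^4\big)^{1/2}\le2\Lambda(N+2)/\beta.$$

The two diffusions agree before $\zeta$, so (9) follows.

Now let $\bar s=h\lfloor s/h\rfloor$, and interpolate $\hat X$ using the drift $-\beta\nabla f(\hat X_{\bar s})$. We have

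$$\|X_s-X_{\bar s}\|^2\le2\beta^2h\int_{\bar s}^s\|\nabla f(X_u)\|^2du+4\|B_s-B_{\bar s}\|^2.$$

Integrating and using (9) gives

$$\mathbb E\int_0^{t\wedge\zeta}\|X_s-X_{\bar s}\|^2ds\le C\beta h^2Nt+4Nth\le CNth.$$

Since $\nabla f$ is $\Lambda$-Lipschitz on $D$, Fact 3 and Lemma 3 give $d_{TV}(\nu_t,\hat\nu_t)\le\epsilon/3+C\sqrt{\beta^2Nth}$. Adding (8) finishes the proof. ∎

## 7 Matrix objectives: proof of Theorem 3

Projecting $n$ onto the range of $\mathcal A$ changes $f$ only by a constant, so we may assume $n$ lies in that range. The range has dimension at most $d^2$. By the chi-square tail bound and (2), with probability at least $1-e^{-d^2/2}$,

$$\|n\|\le2d/\sqrt\beta\le a^2\delta/100. \tag{10}$$

Moreover, (2) says that $\beta\delta^2\ge Ca^{-4}d^2\log(d/\epsilon)$, which implies (1). It remains to check Conditions 1–3. Condition 1 is immediate for all three operators. Initialization is treated in Appendix A.

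### 7.1 Factorization and sensing

The identity is itself a restricted isometry. In both cases, Fact 4 gives $\|\mathcal A(XX^T-M^*)\|^2\ge0.76\,\sigma^2\rho(X)^2$ for every $X$, which proves Condition 2. If $\|\mathcal A(XX^T)\|\le1$, then $\|XX^T\|\le2$, so all entries of $X$ lie in $[-2,2]$. This proves Condition 3.

### 7.2 Completion

Here $f$ need not grow at infinity. If $(i,i)\notin\Omega$, it is constant on the matrices supported on row $i$. So we must treat matrices with large rows, which an analysis confined to a tube never meets.

Write $x_i$ for the rows of $X$, and similarly for other matrices. Identify $\Omega$ with its indicator matrix, and set

$$\Xi_{ij}=\Omega_{ij}-p,\qquad\omega^2=\mu k/d,\qquad\tau=16\kappa\sqrt d\,\omega^2,\qquad\lambda=C\sqrt{pd\log d}.$$

Then $\|x_i^*\|\le\omega\le\tau/16$ and $\omega^2\ge1/d$. Apply Fact 5 with $(R,v)=(1,pd)$ and with $(R,v)=(\omega^2,p\omega^2)$. With probability at least $1-d^{-5}$,

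$$\|\Xi\|_{op}\le\lambda,\qquad\Big|\sum_j\Xi_{ij}\Big|\le\lambda,\qquad\Big\|\sum_j\Xi_{ij}\,x_j^*x_j^{*T}\Big\|_{op}\le\lambda\omega^2\quad\text{for all }i, \tag{11}$$

and the same holds for $\Xi^T$. The assumption on $p$ gives

$$\lambda\tau^2\le p\sigma^2/500,\qquad\text{and hence}\qquad\lambda\le pd/(20k^2). \tag{12}$$

In particular, every row and column of $\Omega$ has between $pd/2$ and $2pd$ entries. For any vectors $u_i,w_j$, applying the first bound of (11) coordinatewise and then Cauchy–Schwarz gives

$$\Big|\sum_{i,j}\Xi_{ij}\langle u_i,w_j\rangle\Big|\le\lambda\Big(\sum_i\|u_i\|^2\Big)^{1/2}\Big(\sum_j\|w_j\|^2\Big)^{1/2}. \tag{13}$$

**Lemma 5 (Small rows).** *Suppose all rows of $V$ have norm at most $2\tau$, and let $G_s=X^*V^T+VX^{*T}+sVV^T$. For $s=1,2$,*

$$|\langle P_\Omega G_1,G_s\rangle-p\langle G_1,G_s\rangle|\le p\sigma^2\|V\|^2/10.$$

*Proof.* Expand $\sum\Xi_{ij}(G_1)_{ij}(G_s)_{ij}$ into nine sums, whose coefficients total at most $12$. Two of them are $\sum\Xi_{ij}\langle v_i,x_j^*\rangle^2$ and $\sum\Xi_{ij}\langle x_i^*,v_j\rangle^2$. By (11), each is at most $\lambda\omega^2\|V\|^2$ in absolute value.

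In the other seven, use $\langle y,z\rangle\langle y',z'\rangle=\langle y\otimes y',z\otimes z'\rangle$. Each then has the form (13), with $\|u_i\|\le2\tau\|v_i\|$ and $\|w_j\|\le2\tau\|v_j\|$. The total is at most $48\lambda\tau^2\|V\|^2$, and (12) applies. ∎

Let $\operatorname{clip}(X)$ be obtained by rescaling every row of $X$ longer than $\tau$ to length $\tau$. This operation commutes with right multiplication by orthogonal matrices.

**Lemma 6.** *Condition 2 holds.*

*Proof.* Write $Y=\operatorname{clip}(X)=WX$, where $W$ is diagonal with entries in $(0,1]$. Let $I$ be the set of shortened rows, and rotate $X$ so that $\rho(Y)=\|Y-X^*\|$. Lemma 5 with $V=Y-X^*$, together with Fact 4, gives

$$\|P_\Omega(YY^T-M^*)\|\ge\sqrt{0.7p}\,\sigma\rho(Y)\ge\tfrac32a\rho(Y).$$

For $i\in I$ we have $\|y_i-x_i^*\|\ge\tau/2$, so $\sqrt{|I|}\le2\rho(Y)/\tau$. The matrix $M^*-WM^*W$ has entries of size at most $\omega^2$ and is supported on the rows and columns in $I$. Therefore

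$$\|P_\Omega(M^*-WM^*W)\|\le\omega^2\sqrt{4pd|I|}\le\tfrac12a\rho(Y).$$

These two matrices sum to $P_\Omega(W(XX^T-M^*)W)$. Multiplication by $W$ only shrinks entries, so

$$\|P_\Omega(XX^T-M^*)\|\ge a\rho(Y).$$

If $I$ is nonempty, the right side is at least $a\tau/2>2\delta$. Under the hypothesis of Condition 2 we therefore have $Y=X$. ∎

**Lemma 7.** *Condition 3 holds.*

*Proof.* The idea is that a long row confines each of its many neighbors to a thin slab. Suppose $\|P_\Omega(XX^T)\|\le1$. Let $m_i$ be the least nonnegative integer with $\|x_i\|\le2^{m_i}$. For $l\ge1$, put

$$I_l=\{i:m_i\ge l\},\qquad J_l=\{j:(i,j)\in\Omega\text{ for some }i\in I_l\}.$$

*There are few long rows.* For $i\in I_1$, let $\theta_i=x_i/\|x_i\|$. The $k\times k$ matrix $\sum\theta_i\theta_i^T$ has trace $|I_1|$, so its squared norm is at least $|I_1|^2/k$. By (13) applied to the vectors $\theta_i\otimes\theta_i$,

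$$1\ge\sum_{i,j\in I_1}\Omega_{ij}\langle\theta_i,\theta_j\rangle^2\ge p|I_1|^2/k-\lambda|I_1|.$$

Hence $|I_l|\le|I_1|\le2k\lambda/p$.

*They have many neighbors.* If $|J_l|<3k|I_l|$, then counting the entries of $\Omega$ in $I_l\times J_l$ gives

$$\tfrac12pd|I_l|\le p|I_l||J_l|+\lambda\sqrt{|I_l||J_l|}\le8k^2\lambda|I_l|,$$

which contradicts (12). Let $\bar m_j$ be the largest of $m_j$ and the numbers $m_i$ with $(i,j)\in\Omega$. Then

$$\sum_j\bar m_j\ge\sum_l|J_l|\ge3k\sum_l|I_l|\ge(k+2)\sum_jm_j. \tag{14}$$

*The volume.* Fix a vector $m$ that occurs, and integrate over the rows in order of decreasing $m_j$. Row $j$ lies in a ball of radius $2^{m_j}$. If $\bar m_j>m_j$, it also satisfies $|\langle x_i,x_j\rangle|\le1$ for an earlier row with $\|x_i\|>2^{\bar m_j-1}$, which confines it to a slab of width at most $2^{2-\bar m_j}$. In either case it lies in a box of volume at most $2^{(k+1)(m_j+1)-\bar m_j}$.

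By (14), the product of these volumes is at most $2^{(k+1)d-\sum_jm_j}$. Summing over $m$ gives at most $2^{(k+2)d}\le8^N$. ∎

Theorem 2 now applies to all three operators. Together with Appendix A, this proves Theorem 3.

## 8 Conclusion

Near the minimizers, the nonconvexity of these sampling problems is carried entirely by an independent random rotation. The measurement operator enters only through three deterministic conditions, so the same proof applies to any other operator that satisfies them.

## Appendix A. Initialization

In [MR] this step is quoted from the optimization literature. We include proofs so that the hypotheses match ours exactly. The algorithms are given $\sigma,p,\mu$. We first find a point with $f\le\delta^2/2$.

**Factorization and sensing.** Let $\psi(M)=\|\mathcal A(M)-b\|^2$ and $M_0=0$. Let $M_{j+1}$ minimize

$$\psi(M_j)+\langle\nabla\psi(M_j),M-M_j\rangle+\tfrac{21}{20}\|M-M_j\|^2$$

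over positive semidefinite $M$ of rank at most $k$. This takes one eigendecomposition. By restricted isometry, the displayed function lies between $\psi(M)$ and $\psi(M)+\frac1{10}\|M-M_j\|^2$. Comparing with $M=M^*$ gives

$$\psi(M_{j+1})\le\|n\|^2+\tfrac1{10}\|M^*-M_j\|^2\le\|n\|^2+\tfrac4{19}\big(\psi(M_j)+\|n\|^2\big).$$

By (10), $\psi(M_j)\le\delta^2/2$ after $O(\log(k/\delta))$ steps, and we factor $M_j=XX^T$.

**Completion.** View $b$ as a matrix supported on $\Omega$. By (13), the matrix $(b+b^T)/(2p)$ is within $\gamma=(\lambda\omega^2+\|n\|)/p$ of $M^*$ in operator norm. Keep its $k$ largest eigenvalues, replacing negative ones by zero, to get $YY^T$. Weyl's inequality, (10) and (12) give $\|YY^T-M^*\|\le2\sqrt{2k}\,\gamma\le\sigma^2/10$. By Fact 4, $\rho(Y)\le\sigma/5$.

Clip $Y$, and then iterate $Y\leftarrow\operatorname{clip}(Y-\alpha\nabla f(Y))$ with $\alpha=ca^2$. Clipping is the projection onto a convex set containing the orbit of $X^*$, so it never increases $\rho$.

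To analyze a step, rotate so that $V=Y-X^*\in S$ and $\|V\|=\rho(Y)=:\rho\le\sigma/5$. In the notation of Lemma 5,

$$\|G_0\|^2=2\|X^*V^T\|^2+2\|X^{*T}V\|^2\ge2\sigma^2\rho^2,\qquad\langle G_1,G_2\rangle\ge\|G_0\|(\|G_0\|-3\rho^2)\ge1.1\,\sigma^2\rho^2.$$

By (3) and Lemma 5,

$$\langle\nabla f(Y),V\rangle=2\langle P_\Omega G_1-n,G_2\rangle\ge8a^2\rho^2-5\|n\|\rho.$$

Also $\|\nabla f(Y)\|\le C(\rho+\|n\|)$ by (3) and (5). The next value of $\rho^2$ is therefore at most

$$\|V-\alpha\nabla f(Y)\|^2\le(1-\alpha a^2)\rho^2+6\alpha\|n\|^2/a^2.$$

By (10), the bound $\rho\le\sigma/5$ persists, and $\rho\le\delta/20$ after $O(a^{-4}\log(1/\delta))$ steps. Then $f\le\delta^2/2$ by (7).

**Refinement.** From such a point, run gradient descent with step $1/\Lambda$. Along each step $f$ is nonincreasing as long as the path remains in $D_i$, so the path never reaches $\partial D_i$. By (6), each step multiplies $f-\min f$ by at most $1-a^2/\Lambda$. By Lemma 1, the squared distance to $\mathbf E_i$ is at most $2(f-\min f)/a^2$. This proves the last claim of Theorem 3.

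For a concrete $\nu_0$, take $\eta=\beta^{-1/2}$ and use the uniform law on the $\eta$-ball around the output. On this ball $\beta(f-\min f)=O(1)$, and $\operatorname{vol}D_i\le4^N$. Hence $\log(1+\chi^2(\nu_0,\pi^i))=O(N\log(\beta d))$, and polynomially many steps suffice in Theorem 3.

## Appendix B. Why the corrections are needed

**Time horizon.** The diffusion is nonexplosive and elliptic with invariant law $\pi$, so $\nu_t\to\pi$. Since $d_{TV}(\pi,\pi^i)\ge1/2$, part 1 fails for large $t$ whenever $\epsilon<1/2$ and $\chi^2(\nu_0,\pi^i)<\infty$.

**Units.** In a factorization instance, replace $(X^*,n,\beta)$ by $(sX^*,s^2n,\beta/s^4)$ with $s\ge1$. The new diffusion is $sX_{t/s^2}$. The hypotheses of [MR] are preserved, because their threshold for $\beta$ scales as $s^{-6}$ and their initial radius scales as $s$. Their constant $C_{pc}$ scales as $s^{-2}$, which would multiply the convergence rate of the unscaled diffusion by $s^4$. Letting $s\to\infty$ and then $t\to0$ would give $d_{TV}(\nu_0,\pi^i)\le\epsilon$. This is false when $\nu_0$ is uniform on a sufficiently small ball.

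Our Poincaré constant has the optimal order for $k\ge2$. Take $g(X)=u^TXv$, where $u$ is a top left singular vector of $X^*$ and $\|v\|=1$. Then $\|\nabla g\|=1$, while Lemma 2 gives $\operatorname{Var}_{\tilde\pi}g=\mathbb E\|Z^Tu\|^2/k\ge1/(2k)$.

**Step size.** Consider factorization with $k=1$, fixed $d$, $\epsilon=1/10$ and $\beta\to\infty$. Let $A$ be the ball around $\hat Z$ with the initial radius allowed in [MR]. Its radius has order $\beta^{-1/2}$ and is at least $50\sqrt{d/\beta}$. Strong log-concavity gives $\mathbb E_{\tilde\pi}\|X-\hat Z\|^2\le d/(\beta a^2)=4d/\beta$, and the proof of Lemma 4 gives $\pi^1(D)\to1$. Hence $\pi^1(A)\ge0.99$ for large $\beta$, and $\nu_0=\pi^1(\,\cdot\mid A)$ has $\sqrt{\chi^2(\nu_0,\pi^1)}\le0.11$.

Given $0<\gamma<2$, take one step with $t=h=\beta^{-s}$, where $\gamma/2<s<1$. The resulting density is at most $h^{-d/2}$, so $\hat\nu_h(A)=O((\beta h)^{-d/2})\to0$. Thus $d_{TV}(\hat\nu_h,\pi^1)\ge0.99-o(1)$. A discretization term $\sqrt{\beta^\gamma\operatorname{poly}(d)\,th}$ would bound this distance by $0.21+o(1)$, a contradiction.
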